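\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\init}{\mathrm{in}}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Herzog ideals and $F$-anti-nilpotency via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short and elementary proof of a theorem of De Stefani, Ma and Varbaro: in positive characteristic, a homogeneous ideal with a squarefree initial ideal defines an $F$-anti-nilpotent ring. The proof consists of cancelling leading terms of \v{C}ech cocycles, and it does not require the ground field to be $F$-finite.
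\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $I$ an ideal of $S=k[X_1,\dots,X_n]$. In the terminology of \cite{HTVW}, $I$ is a {\it Herzog ideal} when its initial ideal $\init(I)$, for some monomial order, is generated by squarefree monomials. Conca and Varbaro \cite{CoVa} showed that, for homogeneous $I$, such a degeneration preserves the Hilbert functions of local cohomology. In characteristic $p$, one may ask which $F$-singularities of the Stanley--Reisner ring $S/\init(I)$ are inherited by $S/I$. This fails for $F$-purity, but holds for $F$-injectivity \cite{GM,KoVa} and for $F$-fullness \cite{KoVa}.

For homogeneous ideals over an $F$-finite field, De Stefani, Ma and Varbaro \cite[Theorem 1.1]{DMV} strengthened the last two properties to $F$-anti-nilpotency. Our purpose is to give a direct proof of their theorem, valid over any field of characteristic $p$.

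\begin{theorem}[{Theorem~\ref{t:main}}]\label{t:intro}
Let $S$ be an $\NN$-graded polynomial ring over a field $k$ of prime characteristic $p$, with homogeneous maximal ideal $\mm$. If $I\subsetneq S$ is a homogeneous Herzog ideal and $R=S/I$, then $R_\mm$ is $F$-anti-nilpotent.
\end{theorem}

The proof in \cite{DMV}, which is the only earlier one we know, goes through the Gr\"obner family. The special fiber is $F$-anti-nilpotent by Ma's theorem on $F$-pure rings \cite{Ma14}, and so is the total space at its vertex, by the deformation theorem of Ma and Quy \cite{MaQuy}. Since the property is not known to localize, the generic fiber is reached by dualizing to Cartier modules and back. This step rests on a graded version of Lyubeznik's filtration theorem, obtained from the theory of graded $\mathcal F$-modules \cite{Lyu,LSW}; see \cite[Propositions 2.9 and 2.10]{DMV}. Finally, one descends from $k(t)$ to $k$.

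We use none of these results, and no family or duality. We work with the \v{C}ech complex of the ideal $I$, whose cochains are vectors of Laurent polynomials and therefore have leading terms. Because $\init(I)$ is squarefree, every nonzero cohomology class has a representative $z$ whose leading monomial is $1/v$ for a monomial $v\in S$. The cocycles $v^{p^e-1}F^e(z)$, $e\geq 1$, have this same leading monomial, and a linear combination of them cancels the leading term of $z$. For a suitable order this descent must stop, and the theorem follows. The only outside facts needed are the \v{C}ech description of local cohomology and its vanishing below the depth and above the dimension.

Several ingredients have precedents. Anti-nilpotency was introduced by Enescu and Hochster \cite{EH}, who also studied the $F$-stable submodules of the local cohomology of Stanley--Reisner rings. The idea of proving it by expressing a class through its Frobenius iterates is Ma's \cite[Lemma 3.6 and Theorem 3.7]{Ma14}, and Lemma~\ref{l:span} is the standard analogue of this for vectors over a field. Lemma~\ref{l:reduce} applies to leading terms the acyclicity argument from Hochster's computation of the local cohomology of Stanley--Reisner rings \cite[Section 5.3]{BH}. The order we use is a local degree order, as in the theory of standard bases \cite[Chapter 1]{GP}.

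Section 2 fixes the notation, and Section 3 contains the proof of Theorem~\ref{t:intro}. In Section 4 we observe that the same argument applies to local rings.

\begin{theorem}[{Theorem~\ref{t:cone}}]
A Noetherian local ring of prime characteristic is $F$-anti-nilpotent if its associated graded ring is defined by a Herzog ideal.
\end{theorem}

\section{Frobenius and \v{C}ech preliminaries}

Throughout, $k$ is a field of characteristic $p>0$, the variables of $S=k[X_1,\dots,X_n]$ have arbitrary positive degrees,\footnote{Variables of degree $0$ add nothing to Theorem~\ref{t:intro}. If $R$ has a unique maximal homogeneous ideal, then $R_0$ is Artinian, so the squarefree ideal $\init(I)$ contains all variables of degree $0$. The standard monomials then lie in the subring $S'$ generated by the other variables. Hence $R=S'/(I\cap S')$ and $\init(I\cap S')=\init(I)\cap S'$.} and $\mm=(X_1,\dots,X_n)$. We fix a monomial order $<$ and a homogeneous ideal $I\subseteq S$. We allow $I=S$, whose initial ideal is generated by the squarefree monomial $1$.

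\subsection{Frobenius actions}
Let $M$ be a module over a ring of characteristic $p$, with a {\it Frobenius action}, that is, an additive map $F\colon M\to M$ satisfying $F(rx)=r^pF(x)$. A submodule $N$ is {\it $F$-stable} when $F(N)\subseteq N$.

\begin{definition}
The module $M$ is {\it anti-nilpotent} if $F$ is injective on $M/N$ whenever $N$ is an $F$-stable submodule. A local ring $(R,\nn)$ of characteristic $p$ is {\it $F$-anti-nilpotent} if each $H^i_\nn(R)$, with the action induced by the $p$-th power map, is anti-nilpotent.
\end{definition}

The submodules $N$ are not required to be graded, even when $M$ is. Clearly, anti-nilpotency passes to $F$-stable submodules.

For a vector $c\in k^r$, let $c^{[p^e]}$ be the vector of $p^e$-th powers of its coordinates.

\begin{lemma}\label{l:span}
Every nonzero $c\in k^r$ is a $k$-linear combination of $c^{[p]},c^{[p^2]},\dots$.
\end{lemma}
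\begin{proof}
Take the least $m\geq 1$ for which $c,c^{[p]},\dots,c^{[p^m]}$ are linearly dependent. The first $m$ vectors have a nonzero $m\times m$ minor, and its $p$-th power is a minor of the last $m$. So the last $m$ are independent, and a nontrivial relation must involve $c$.
\end{proof}

\subsection{Leading terms of \v{C}ech cochains}
Let $\Lambda$ be the exterior algebra over $k$ on $e_1,\dots,e_n$, with its usual basis $e_A$ indexed by the subsets $A\subseteq\{1,\dots,n\}$, and put $X_A=\prod_{j\in A}X_j$. The module $H^i_\mm(I)$ is the $i$-th cohomology of the \v{C}ech complex
\[
C^i=\bigoplus_{|A|=i}I_{X_A}\,e_A\ \subseteq\ k[X_1^{\pm1},\dots,X_n^{\pm1}]\otimes_k\Lambda^i,
\qquad dz=(e_1+\dots+e_n)\wedge z.
\]
Its Frobenius action is induced by $F(\sum f_Ae_A)=\sum f_A^pe_A$.

Extend $<$ to Laurent monomials by clearing denominators, and set
\[
u\prec u'\quad\Longleftrightarrow\quad \deg u>\deg u',\ \text{ or }\ \deg u=\deg u'\text{ and }u<u'.
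\]
This total order is compatible with multiplication, and it agrees with $<$ in each degree. An {\it inverse monomial} is an element $1/v$, where $v$ is a monomial of $S$. If $1/v'\prec 1/v$, then $\deg v'\leq\deg v$, which leaves finitely many choices for $v'$. Hence {\it the inverse monomials are well ordered by $\prec$}.

A nonzero cochain $z\in C^i$ can be written uniquely as $z=uc+\cdots$, where $u$ is a Laurent monomial, $0\neq c\in\Lambda^i$, and the dots stand for terms with $\prec$-smaller monomials. We call $\lm(z)=u$ the {\it leading monomial} of $z$. With the same use of dots, and taking coordinates in the basis $e_A$, we have
\begin{equation}\label{e:lead}
dz=u\,dc+\cdots\qquad\text{and}\qquad F^e(z)=u^{p^e}c^{[p^e]}+\cdots.
\end{equation}

\section{Herzog ideals and $F$-anti-nilpotency}

In this section we assume that $\init(I)$ is squarefree. Thus, whether a monomial of $S$ lies in $\init(I)$ depends only on which variables divide it.

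\begin{lemma}\label{l:reduce}
A cocycle $z\in C^i$ that is not a coboundary is cohomologous to a cocycle $z'$ such that $\lm(z')$ is an inverse monomial and $\lm(z')\preceq\lm(z)$.
\end{lemma}
\begin{proof}
Let $K\subseteq C$ be the subcomplex of cochains $\sum f_Ae_A$ with $f_A\in X_A^{-q}I$ that involve only monomials of degree at most $D$, where $q,D\geq 1$ are so large that $z\in K^i$. Only finitely many monomials occur in $K$, and $0\notin z+dK^{i-1}$. So we can choose $z'=uc+\cdots$ in $z+dK^{i-1}$ with the least possible leading monomial $u$. Then $u\preceq\lm(z)$. Suppose that some $X_j$ has positive exponent in $u$.

Write $c=e_j\wedge b+c'$, where $b$ and $c'$ do not involve $e_j$, and put $\sigma=\sum_{l\neq j}e_l$. By \eqref{e:lead} we have
\[
0=dc=e_j\wedge(c'-\sigma\wedge b)+\sigma\wedge c'.
\]
Hence $c'=\sigma\wedge b$, that is, $c=db$.

Write $b=\sum_B\beta_Be_B$ with all $\beta_B\neq0$. For such a set $B$, put $A=B\cup\{j\}$. Then $e_A$ occurs in $c$, so $u$ is the leading monomial of the $e_A$-component of $z'$, which lies in $X_A^{-q}I$. As $I$ is homogeneous, $X_A^qu\in\init(I)$. Since $X_j$ has positive exponent in $u$, the monomial $X_B^qu$ lies in $S$ and is divisible by the same variables as $X_A^qu$. So it also lies in $\init(I)$, and it is the initial term of a homogeneous $h_B\in I$. Now
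\[
y=\sum_B\beta_BX_B^{-q}h_B\,e_B=ub+\cdots
\]
belongs to $K^{i-1}$, and $dy=uc+\cdots$. Thus $\lm(z'-dy)\prec u$, contrary to the choice of $z'$.
\end{proof}

\begin{theorem}\label{t:ideal}
The module $H^i_\mm(I)$ is anti-nilpotent for every $i$.
\end{theorem}
\begin{proof}
Let $N\subseteq H^i_\mm(I)$ be $F$-stable, and suppose that $0\neq\xi\in H^i_\mm(I)/N$ satisfies $F(\xi)=0$. By Lemma~\ref{l:reduce}, $\xi$ is represented by a cocycle
\[
z=v^{-1}c+\cdots
\]
with $v$ a monomial of $S$. Since inverse monomials are well ordered, we may choose $z$ with $v^{-1}$ least. By Lemma~\ref{l:reduce} again, no cocycle representing $\xi$ has leading monomial $\prec v^{-1}$.

Use Lemma~\ref{l:span} to write $c=\sum_{e=1}^m\lambda_ec^{[p^e]}$ with $\lambda_e\in k$, and consider the cocycle
\[
z'=z-\sum_{e=1}^m\lambda_e\,v^{p^e-1}F^e(z).
\]
It also represents $\xi$, because $v\in S$ and $F^e(\xi)=0$ for $e\geq1$. But \eqref{e:lead} gives $v^{p^e-1}F^e(z)=v^{-1}c^{[p^e]}+\cdots$, so $\lm(z')\prec v^{-1}$. This is a contradiction.
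\end{proof}

It remains to pass from the ideal to the quotient ring.

\begin{theorem}\label{t:main}
If $I\subsetneq S$ is a homogeneous Herzog ideal and $R=S/I$, then $R_\mm$ is $F$-anti-nilpotent.
\end{theorem}
\begin{proof}
The local cohomology modules of $R_\mm$ are the $H^i_\mm(R)$, and they have the same submodules over $R_\mm$ and over $S$. If $I=0$, apply Theorem~\ref{t:ideal} to the unit ideal. If $I\neq0$, consider the exact sequence
\[
H^i_\mm(S)\longrightarrow H^i_\mm(R)\longrightarrow H^{i+1}_\mm(I).
\]
Its maps commute with $F$, since those of $0\to I\to S\to R\to0$ commute with taking $p$-th powers. The first map is zero: its source vanishes for $i<n$, and its target vanishes for $i\geq n>\dim R$. So $H^i_\mm(R)$ is an $F$-stable submodule of $H^{i+1}_\mm(I)$, which is anti-nilpotent by Theorem~\ref{t:ideal}.
\end{proof}

In particular, \cite[Corollary 2.13]{DMV} holds without $F$-finiteness.

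\begin{cor}
A graded algebra with straightening law over a field of characteristic $p$ is $F$-anti-nilpotent at its homogeneous maximal ideal.
\end{cor}
\begin{proof}
For a degree reverse lexicographic order refining the underlying poset, the initial ideal of the defining ideal is generated by the products of two incomparable variables. So Theorem~\ref{t:main} applies.
\end{proof}

\section{Local rings with a Herzog tangent cone}

The order $\prec$ favors terms of low degree, so it also makes sense for power series. This gives the following variant of Theorem~\ref{t:main}.

\begin{theorem}\label{t:cone}
Let $(R,\nn)$ be a Noetherian local ring of characteristic $p$ with residue field $k$. Suppose that $\gr_\nn(R)\cong S/J$ as graded $k$-algebras, where $S$ is standard graded and $J$ is a homogeneous Herzog ideal. Then $R$ is $F$-anti-nilpotent.
\end{theorem}
\begin{proof}
Neither the hypothesis nor the conclusion is affected by completion. By Cohen's structure theorem we may thus write $R=\widehat S/I$, where $\widehat S=k[[X_1,\dots,X_n]]$ and the nonzero forms in $J$ are the lowest degree forms of the nonzero elements of $I$. The monomials in $\init(J)$ are then exactly the $\prec$-leading monomials of the nonzero elements of $I$.

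Form the \v{C}ech complex of $I\subseteq\widehat S$. A cochain may now have infinitely many terms, but its exponents are bounded below. So a nonzero cochain still has a leading monomial, and \eqref{e:lead} holds.

In the proof of Lemma~\ref{l:reduce}, replace $\init(I)$ by $\init(J)$, take $K^i=\bigoplus_{|A|=i}X_A^{-q}Ie_A$ with no bound on degrees, and let $h_B$ be any element of $I$ with leading term $X_B^qu$. The only step that needs a new argument is the existence of an element of $z+dK^{i-1}$ with least leading monomial. If there were none, this set would contain a sequence with strictly decreasing leading monomials. Their degrees would tend to infinity, since all exponents are at least $-q$. Setting $P=\bigoplus_{|A|=i}X_A^{-q}\widehat Se_A$, we would get $z\in dK^{i-1}+\mm^tP$ for every $t$. Krull's intersection theorem for $P/dK^{i-1}$ would then make $z$ a coboundary, which it is not.

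Hence Lemma~\ref{l:reduce} holds for $I$, and the proofs of Theorems~\ref{t:ideal} and~\ref{t:main} apply verbatim with $\widehat S$ in place of $S$.
\end{proof}

\begin{remark}
Theorem~\ref{t:cone} does not cover all inhomogeneous Herzog ideals. For these the hypothesis concerns the order $<$, which does not well order the inverse monomials. We make no claim about this case, or about whether $F$-anti-nilpotency localizes.
\end{remark}

\end{document}
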